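\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\prs}{\langle\;,\;\rangle}
\newcommand{\G}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ric}{\mathrm{ric}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\End}{\mathrm{End}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{co}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{exem}{Example}
\newtheorem{rem}{Remark}

\begin{document}
\begin{frontmatter}
\title{On the Existence of Ricci Solitons on Pseudo-Riemannian Nilpotent Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A steady gradient Ricci soliton is a pseudo-Riemannian metric satisfying $\ric+\mathrm{Hess}\,f=0$ for some function $f$. We prove that every simply connected complex nilpotent Lie group, of any step, carries such a metric which is left-invariant and for which $f$ is a homomorphism. The same holds for every real one of step at most three, and for the square and the tangent group of every real one. An arbitrary nilpotent Lie group of step $c$ carries a left-invariant steady Ricci soliton after multiplication by an abelian group of dimension at most $c(c+2)/4$. As an application, every nilpotent Lie group has a left-invariant Ricci-flat metric after multiplication by a solvable group whose dimension is bounded in terms of the step alone. For complex groups, and in step at most three, one fixed group of dimension three suffices.
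\end{abstract}
\end{frontmatter}

\section{Introduction}

A {\it Ricci soliton} is a pseudo-Riemannian metric $g$ such that $\ric+\frac12\mathcal L_Xg=\kappa g$ for a vector field $X$ and a constant $\kappa$. It is {\it steady} if $\kappa=0$, and {\it gradient} if $X=\nabla f$. A {\it metric} on a real Lie algebra $\G$ will be a nondegenerate symmetric bilinear form of any signature. We identify it with the corresponding left-invariant metric on the simply connected Lie group $G$ of $\G$. The following is known about the existence of Ricci solitons on nilpotent Lie algebras.
\begin{enumerate}
\item In the positive definite case there are obstructions. By Lauret \cite{Lauret}, a soliton requires a positive grading, so characteristically nilpotent Lie algebras have none. There are also 2-step nilpotent Lie algebras without one \cite{Will}. When a soliton exists and $\G$ is not abelian, it is never gradient \cite{DiCerbo,PW}.

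\item Indefinite algebraic solitons were studied by Onda \cite{Onda} and by Conti and Rossi \cite{CRsol}, who classified the diagonal ones on nice Lie algebras of dimension at most $7$ in \cite{CRnice}. Indefinite solitons need not be algebraic, as low-dimensional Lorentzian examples show \cite{Wears,GRV}.

\item Conti, del Barco and Rossi \cite{CdBR} asked whether every nilpotent Lie algebra has a Ricci-flat metric, and proved it for the algebras attached to graphs. Conti \cite{Conti} proved it in dimension at most $7$ and for nice Lie algebras of dimension at most $9$. It is also known for algebras with a large center and for some other special families; see \cite{Mizoguchi} and the introduction of \cite{Conti}.

\item An Einstein metric of nonzero scalar curvature can exist only if all derivations are traceless \cite{CR}, and this condition is not sufficient \cite{Conti2}.
\end{enumerate}

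These results leave open even the weaker form of the question of \cite{CdBR}: does every nilpotent Lie algebra carry a Ricci soliton of some signature? We answer it for all complex nilpotent Lie algebras and for all real ones of step at most $3$. We obtain the following.
\begin{enumerate}
\item Every complex nilpotent Lie algebra, viewed as a real one, has a steady gradient Ricci soliton. So do $\G\oplus\G$ and the tangent algebra of $\G$, for every real nilpotent $\G$ (Theorem \ref{main} and Corollary \ref{complex}).
\item Every real nilpotent Lie algebra of step at most $3$ has a steady gradient Ricci soliton (Theorem \ref{three}).
\item For every nilpotent $\G$ of step $c$, there is $e\leq c(c+2)/4$ such that $\G\oplus\R^e$ has a steady Ricci soliton (Theorem \ref{stable}).
\item For every nilpotent $\G$ of step $c$, there is a solvable $\s$ with $\dim\s\leq c(c+2)/4+4$ such that $\G\oplus\s$ has a Ricci-flat metric. For the algebras in the first two items one can take $\s=\mathfrak{aff}(\R)\oplus\R$ (Theorem \ref{flat} and Corollary \ref{flatall}).
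\end{enumerate}
No grading or special basis of $\G$ is assumed, and none of the bounds depends on $\dim\G$. We do not settle the Ricci-flat question of \cite{CdBR} itself. For real algebras of step at least $4$, we obtain a soliton without an added factor only under the parity condition of Theorem \ref{main}.

Metrics adapted to a filtration were used by Conti \cite{Conti} to make the Ricci tensor vanish for reasons of weight. Our filtration comes from the Jordan form of a generic inner derivation $D$. In general it does not make the Ricci tensor vanish, but it confines this tensor to the weights in which the symmetric part of $D$ can be prescribed.

Section 2 collects facts on nilpotent endomorphisms and on Ricci curvature. Section 3 constructs the filtration. The solitons of arbitrary step are obtained in Section 4, and step three is treated in Section 5. Section 6 contains the application to Ricci-flat metrics. Two examples close the paper.

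\section{Preliminaries}

We begin with linear algebra. Let $V=\bigoplus_{i\in\mathbb Z}V_i$ be a finite-dimensional graded real vector space. All its tensor spaces are graded, with $V_i^*$ in degree $-i$, and degrees add under tensor products and contractions. Thus a bilinear product has degree $m$ if it maps $V_i\times V_j$ to $V_{i+j+m}$. A bilinear form has degree $m$ if it vanishes on $V_i\times V_j$ unless $i+j=-m$. A tensor has {\it degree $\geq m$} if its components of smaller degree vanish. We write $S_m$ and $S_{\geq m}$ for the corresponding spaces of symmetric bilinear forms.

A form $b=\sum_{m\geq0}b_m\in S_{\geq0}$ is called {\it adapted} if $b_0$ is nondegenerate. Since endomorphisms of degree $\geq1$ are nilpotent, an adapted form is nondegenerate and its inverse has degree $\geq0$. For an endomorphism $A$ and a symmetric form $b$, put
\[
\sigma_A(b)(u,v)=\tfrac12\bigl(b(Au,v)+b(u,Av)\bigr).
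\]

Let $D$ be a nilpotent endomorphism of a vector space $V$. Choose a Jordan basis, and give the vectors $v,Dv,\ldots,D^{\ell-1}v$ of each block of size $\ell$ the degrees $1-\ell,3-\ell,\ldots,\ell-1$. We call this a {\it Jordan grading}. There is an endomorphism $F$ of degree $-2$ which forms an $\mathfrak{sl}_2$-triple with $D$ and the degree operator. The next lemma is therefore standard representation theory of $\mathfrak{sl}_2$ \cite[\S7]{Humphreys}.

\begin{Le}\label{sl2}
Let $T=\bigoplus T_m$ be a tensor space of $V$, or a submodule of one, with the induced actions of $D$ and $F$.
\begin{enumerate}
\item The map $D:T_m\to T_{m+2}$ is injective for $m\leq-1$ and surjective for $m\geq-1$.
\item An element of $T_0$ killed by $D$ is killed by $F$.
\item We have $\ker F\cap\im D=0$, and $T$ is spanned by the $D^jy$ with $y\in\ker F$ homogeneous.
\end{enumerate}
In particular, $\sigma_D:S_{\geq0}\to S_{\geq2}$ is surjective, since $D$ acts on forms by $-2\sigma_D$.
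\end{Le}

We say that $D$ is {\it of orthogonal type} if, for each even $\ell$, the number of its Jordan blocks of size $\ell$ is even. The following fact is classical \cite[Ch.~5]{CM}.

\begin{Le}\label{skew}
If $D$ is of orthogonal type, there is a nondegenerate $b_0\in S_0$ with $\sigma_D(b_0)=0$.
\end{Le}
\begin{proof}
On a block of odd size $\ell$ generated by $v$, put $b_0(D^iv,D^jv)=(-1)^i\delta_{i+j,\ell-1}$. Group the blocks of each even size $\ell$ in pairs. If $v$ and $w$ generate a pair, make both blocks totally isotropic and put $b_0(D^iv,D^jw)=(-1)^i\delta_{i+j,\ell-1}$. The orthogonal sum of these forms has the required properties.
\end{proof}

We turn to curvature. Let $\prs$ be a metric on a Lie algebra $\G$. Let $(e_i)$ and $(e^i)$ be bases with $\langle e_i,e^j\rangle=\delta_{ij}$, and define $Z\in\G$ by $\langle Z,u\rangle=\tr\ad_u$. The Ricci tensor is (see \cite[Lemma 1.1]{CR})
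\begin{equation}\label{ric}
\begin{split}
\ric(u,v)={}&\frac14\sum_{i,j}\langle[e_i,e_j],u\rangle\langle[e^i,e^j],v\rangle-\frac12\sum_i\langle[u,e_i],[v,e^i]\rangle\\
&-\frac12\tr(\ad_u\ad_v)-\sigma_{\ad_Z}(\prs)(u,v).
\end{split}
\end{equation}
The second line vanishes when $\G$ is nilpotent. We denote the Ricci operator by $\Ric$ and the adjoint of an endomorphism $A$ by $A^*$. For nilpotent $\G$, formula \eqref{ric} gives
\[
\tr(\Ric\circ A)=\frac14\sum_{i,j}\bigl\langle A[e_i,e_j]-[Ae_i,e_j]-[e_i,Ae_j],[e^i,e^j]\bigr\rangle,
\]
and hence the well-known identity
\begin{equation}\label{trace}
\tr(\Ric\circ A)=0\quad\text{for every derivation }A.
\end{equation}

\begin{pr}\label{soliton}
Suppose that $\ric=\sigma_A(\prs)$ for a derivation $A$ of $\G$. Then the metric is a steady Ricci soliton. If moreover $A=\ad_z$ with $z\perp[\G,\G]$, then $\ric+\mathrm{Hess}\,f=0$ for a homomorphism $f:G\to\R$.
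\end{pr}
\begin{proof}
Let $g$ be the left-invariant metric on $G$. The vector field $X$ generating the automorphisms $\exp(-tA)$ of $G$ satisfies $\mathcal L_Xg=-2\sigma_A(\prs)$, which proves the first claim. In the second situation, $\langle z,\cdot\rangle$ is the differential of a homomorphism $f$. The gradient of $f$ is the left-invariant field $z$, so $\mathrm{Hess}\,f=\frac12\mathcal L_zg=-\sigma_{\ad_z}(\prs)$.
\end{proof}

A metric as in the second part of Proposition \ref{soliton} will be called a {\it gradient soliton metric}. Ricci-flat metrics are included, with $z=0$. Since the field $z$ is left-invariant, such a metric induces a steady Ricci soliton on every quotient $\Gamma\backslash G$ by a discrete subgroup.

\begin{pr}\label{split}
Let $\G=\R x\oplus\n$ be nilpotent, with $\n$ an ideal, and put $D=\ad_x|_\n$. Extend a metric $b$ on $\n$ to $\G$ by $x\perp\n$ and $\langle x,x\rangle=1/\varepsilon$, where $\varepsilon\neq0$. Then, for $u,v\in\n$,
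\begin{gather*}
\ric(u,v)=\ric_b(u,v)+\frac\varepsilon2\,b([D,D^*]u,v),\\
\ric(x,u)=-\frac12\tr(D^*\ad_u),\qquad \ric(x,x)=-\frac12\tr(D^*D).
\end{gather*}
Here $\ric_b$ is the Ricci tensor of $(\n,b)$, and the traces are taken on $\n$.
\end{pr}
\begin{proof}
Apply \eqref{ric} to a basis made of $x$ and a basis of $\n$. For $u,v\in\n$, the terms containing $x$ add up to $\frac\varepsilon2\bigl(b(D^*u,D^*v)-b(Du,Dv)\bigr)$. If one argument is $x$, the first sum vanishes because $x\perp[\G,\G]$, and the second sum gives the stated traces.
\end{proof}

\section{The bracket has positive degree for the grading of a generic element}

Let $\G$ be a nonzero nilpotent Lie algebra. We call $x\in\G$ {\it generic} if $x\notin[\G,\G]$ and
\begin{equation}\label{generic}
\ad_y\in[\End(\G),\ad_x]\quad\text{for every }y\in\G.
\end{equation}
The existence of such elements follows from the usual first-order argument at a point of maximal rank, as in Flanders' work on spaces of matrices \cite{Flanders}.

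\begin{Le}\label{exist}
The elements $x\notin[\G,\G]$ at which all the ranks of $\ad_x^j$, $j\geq1$, are maximal form a nonempty open set, and they are generic.
\end{Le}
\begin{proof}
This set is a finite intersection of nonempty Zariski open sets. Let $x$ belong to it and let $y\in\G$. For small $t$, the nilpotent endomorphisms $\ad_{x+ty}$ and $\ad_x$ have the same Jordan form. The conjugacy class of $\ad_x$ is an embedded submanifold of $\End(\G)$, with tangent space $[\End(\G),\ad_x]$ at $\ad_x$. Differentiating at $t=0$ gives \eqref{generic}.
\end{proof}

The Jordan type of these elements is known as the characteristic sequence of $\G$; see \cite{Remm}.

Given a generic $x$, we always choose a hyperplane $\n\supset[\G,\G]$ with $x\notin\n$, put $D=\ad_x|_\n$, and give $\n$ a Jordan grading for $D$. Since $\ad_x=0\oplus D$ on $\R x\oplus\n$, taking a diagonal block of \eqref{generic} gives
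\begin{equation}\label{tangent}
\ad_y|_\n\in[\End(\n),D]\quad\text{for every }y\in\n.
\end{equation}

\begin{theo}\label{degree}
The Lie bracket of $\n$ has degree $\geq1$. Consequently $\ric_b\in S_{\geq2}$ for every adapted form $b$ on $\n$.
\end{theo}
\begin{proof}
Write the bracket as $\sum\mu_m$, with $\mu_m\in\Lambda^2\n^*\otimes\n$ of degree $m$. Since $D$ is a homogeneous derivation, it kills each $\mu_m$. By Lemma \ref{sl2}, $\mu_m=0$ for $m<0$, and $\mu_0$ is also killed by $F$. So the map $y\mapsto\mu_0(y,\cdot)$ from $\n$ to $\End(\n)$ is $\mathfrak{sl}_2$-equivariant.

Let $y\in\ker F$ be homogeneous. Then $\mu_0(y,\cdot)$ commutes with $F$. It is also a homogeneous component of $\ad_y|_\n$, so by \eqref{tangent} it lies in the graded subspace $[\End(\n),D]$. The third part of Lemma \ref{sl2}, applied to $\End(\n)$, gives $\mu_0(y,\cdot)=0$. By equivariance $\mu_0(D^jy,\cdot)=0$ for all $j$. These vectors span $\n$, so $\mu_0=0$.

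By \eqref{ric}, each term of $\ric_b$ is a contraction of two copies of the bracket with copies of $b$ and $b^{-1}$. This proves the last assertion.
\end{proof}

\section{Complex nilpotent Lie algebras admit gradient Ricci solitons}

We say that a nilpotent Lie algebra is {\it of orthogonal type} if it has a generic element $x$ such that $\ad_x$ is of orthogonal type. By Lemma \ref{exist}, this holds when each even number occurs an even number of times in the characteristic sequence.

\begin{theo}\label{main}
Every nilpotent Lie algebra of orthogonal type admits a gradient soliton metric.
\end{theo}

With the notation of Section 3, put
\[
\Phi_\varepsilon(b)=\ric_b+\frac\varepsilon2\,b([D,D^*]\,\cdot,\cdot)
\]
for $\varepsilon\in\R$ and $b$ adapted. The endomorphism $D^*$ has degree $\geq2$, so the second term has degree $\geq4$. By Theorem \ref{degree}, $\Phi_\varepsilon(b)\in S_{\geq2}$. We will solve
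\begin{equation}\label{E}
\Phi_\varepsilon(b)=\lambda\,\sigma_D(b),\qquad b\text{ adapted},\quad\lambda\neq0.
\end{equation}

\begin{Le}\label{solve}
Let $D$ be a nilpotent endomorphism of orthogonal type of a vector space $V$, endowed with a Jordan grading. Let $\Phi$ be a smooth map from the set of adapted forms to $S_{\geq2}$. Then, for every sufficiently large $\lambda$, there is an adapted $b$ with $\Phi(b)=\lambda\sigma_D(b)$.
\end{Le}
\begin{proof}
Take $b_0$ from Lemma \ref{skew}. By Lemma \ref{sl2}, $\sigma_D$ has a linear right inverse $R:S_{\geq2}\to S_{\geq0}$. The adapted forms are open in $S_{\geq0}$. By the implicit function theorem, the equation
\[
b=b_0+t\,R\,\Phi(b)
\]
has an adapted solution near $b_0$ for all small $t$. Applying $\sigma_D$ gives $\sigma_D(b)=t\,\Phi(b)$, and we take $t=1/\lambda$.
\end{proof}

The components of the soliton equation which involve $x$ then hold automatically.

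\begin{Le}\label{mixed}
If $b$ satisfies \eqref{E}, then $\tr(D^*D)=0$ and $\tr(D^*\ad_u)=0$ for all $u\in\n$. If moreover $\varepsilon=1$, then $\G$ admits a gradient soliton metric.
\end{Le}
\begin{proof}
The endomorphism $D^*D$ has degree $\geq4$, so it is traceless. Put $\varphi(u)=\tr(D^*\ad_u)$. In terms of operators, \eqref{E} reads
\[
\Ric_b+\frac\varepsilon2[D,D^*]=\frac\lambda2(D+D^*).
\]
Compose with $\ad_u$ and take the trace. We have $\tr(\Ric_b\,\ad_u)=0$ by \eqref{trace}, and $\tr(D\,\ad_u)=0$ because $\G$ is nilpotent. Moreover
\[
\tr([D,D^*]\ad_u)=\tr(D^*[\ad_u,D])=-\varphi(Du).
\]
Therefore $\varphi=-(\varepsilon/\lambda)\,\varphi\circ D$. Since $D$ is nilpotent, $\varphi=0$.

Let $\varepsilon=1$, and extend $b$ to $\G$ as in Proposition \ref{split}. Both $\ric$ and $\lambda\sigma_{\ad_x}(\prs)$ vanish when one argument is $x$, and they agree on $\n$ by \eqref{E}. As $x\perp[\G,\G]$, Proposition \ref{soliton} applies with $z=\lambda x$.
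\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $x$ generic with $\ad_x$ of orthogonal type. Then $D$ is of orthogonal type, since it differs from $\ad_x$ by a block of size one. Lemma \ref{solve}, applied to $\Phi_\varepsilon$, solves \eqref{E} for every $\varepsilon$. Lemma \ref{mixed} concludes the proof.
\end{proof}

\begin{co}\label{complex}
The following real Lie algebras are of orthogonal type, and so admit gradient soliton metrics:
\begin{enumerate}
\item the real Lie algebra underlying any complex nilpotent Lie algebra;
\item $\G\otimes\mathcal A$, where $\G$ is any real nilpotent Lie algebra and $\mathcal A$ is a commutative associative unital real algebra of even dimension. This includes $\G\oplus\G$ and the tangent algebra $\G\otimes\R[t]/(t^2)$.
\end{enumerate}
\end{co}
\begin{proof}
In the first case every $\ad_x$ is complex linear, so its real Jordan blocks come in equal pairs.

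In the second case, let $x\in\G$ be generic and write $\ad_y=[A_y,\ad_x]$. If $m_a$ denotes multiplication by $a\in\mathcal A$, then $\ad_{y\otimes a}=[A_y\otimes m_a,\ad_{x\otimes1}]$. Also $x\otimes1\notin[\G,\G]\otimes\mathcal A$. So $x\otimes1$ is generic, and each block of $\ad_x$ is repeated $\dim\mathcal A$ times in $\ad_{x\otimes1}$.
\end{proof}

For an arbitrary nilpotent Lie algebra, the parity condition can be restored by a factor whose size is controlled by the step.

\begin{theo}\label{stable}
Let $\G$ be a nilpotent Lie algebra of step $c$. There is $e\leq c(c+2)/4$ such that:
\begin{enumerate}
\item $\G\oplus\R^e$ admits a steady Ricci soliton;
\item $\G\oplus\mathfrak a$ is of orthogonal type for a nilpotent Lie algebra $\mathfrak a=\R\ltimes\R^e$.
\end{enumerate}
\end{theo}
\begin{proof}
Take $x$ as in Lemma \ref{exist}. The blocks of $\ad_x$ have size at most $c$. Let $J$ be a nilpotent endomorphism of $\R^e$ with exactly one block for each even size that occurs an odd number of times in $\ad_x$. Then
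\[
e\leq2+4+\cdots+2\lfloor c/2\rfloor\leq c(c+2)/4.
\]
The endomorphism $\widetilde D=\ad_x\oplus J$ is a derivation of $\G\oplus\R^e$, and it is of orthogonal type.

The Jordan gradings of $\n$ and $\R^e$, with $x$ in degree $0$, form a Jordan grading for $\widetilde D$. The bracket of $\G\oplus\R^e$ has degree $\geq1$, by Theorem \ref{degree} and because $D$ has degree $2$. So the Ricci tensor of every adapted form on $\G\oplus\R^e$ has degree $\geq2$. Lemma \ref{solve} gives a metric $b$ with $\ric_b=\sigma_{\lambda\widetilde D}(b)$, and Proposition \ref{soliton} gives the first claim.

For the second, let $\mathfrak a=\R y\ltimes\R^e$, where $y$ acts by $J$. If $w\in\mathfrak a\setminus\R^e$, then $\ad_w$ kills $w$ and acts on $\R^e$ as a nonzero multiple of $J$. So on a dense open subset of $\G\oplus\mathfrak a$, the adjoint operator has the Jordan blocks of $\widetilde D$ and one more block of size one. This subset meets the open set of Lemma \ref{exist}.
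\end{proof}

\section{Nilpotent Lie algebras of step at most three}

In low step the parity condition can be removed.

\begin{theo}\label{three}
Every real nilpotent Lie algebra of step at most $3$ admits a gradient soliton metric.
\end{theo}

Let $\G$ have step at most $3$, and keep the notation of Section 3. Then $D^3=0$. Put $P=\n_{-2}$, $U=\n_{-1}$ and $C=\n_0\cap\ker D$. These subspaces generate the blocks of sizes $3$, $2$ and $1$, and
\[
\n_0=C\oplus DP,\qquad\n_1=DU,\qquad\n_2=D^2P.
\]
Write $u*v=\mu_1(u,v)$ for the component of degree one of the bracket. This product is skew-symmetric, and $D$ is a derivation of it.

\begin{Le}\label{star}
The only products which can be nonzero are
\[
C*C\subset DU,\qquad C*U\subset DP,\qquad C*DU\subset D^2P.
\]
Moreover $c*Du=D(c*u)$ for $c\in C$ and $u\in U$.
\end{Le}
\begin{proof}
By \eqref{tangent}, $\ad_y=[A,D]$ on $\n$ for some $A$, and then $D\,\ad_y+\ad_yD=[A,D^2]$. Taking homogeneous components, we obtain, for all $y\in\n$,
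\begin{align}
y*v&\in\im D&&\text{if }Dv=0,\label{f1}\\
D(y*v)+y*Dv&\in\n_2&&\text{if }D^2v=0.\label{f2}
\end{align}
Since the step is at most $3$, we also have $\n_2*\n=0$ and $\n*\n\subset\ker D^2$.

Let $p,p'\in P$, $u,u'\in U$ and $c\in C$. We have $p*p'\in\n_{-3}=0$ and $p*u\in P\cap\ker D^2=0$. Then \eqref{f2} gives $p*Du\in\n_0\cap\n_2=0$, and \eqref{f1} gives $p*c\in U\cap\im D=0$. Next, \eqref{f2} gives $D(p*Dp')\in\n_1\cap\n_2=0$. As $D$ is injective on $U$, it follows that $p*Dp'=0$. Thus $P*\n=0$. Since $D$ is a derivation, $DP*\n=0$ as well.

By \eqref{f2}, $u*Du'=-D(u*u')$. Exchanging $u$ and $u'$ gives $Du*u'=-D(u*u')$. The derivation rule then gives $3D(u*u')=0$. Hence $U*U=0$ and $U*DU=0$. Also $DU*DU\subset\n_3=0$.

Finally, $u*c\in\n_0\cap\im D=DP$ by \eqref{f1}. The other two inclusions hold by degree, and the last identity follows from $Dc=0$.
\end{proof}

Fix bases $(c_i)$ of $C$, $(u_j)$ of $U$, and a basis of $P$. We identify forms and linear maps with their matrices. Given invertible matrices $A$, $M$, $Q$, with $Q$ symmetric, define a nondegenerate $b_0\in S_0$ by
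\begin{equation}\label{b0}
\begin{gathered}
b_0(c_i,c_j)=\delta_{ij},\qquad b_0(C,DP)=0,\qquad b_0(u,Du')=u^TAu',\\
b_0(p,D^2p')=p^TMp',\qquad b_0(Dp,Dp')=p^TQp'.
\end{gathered}
\end{equation}

\begin{pr}\label{zero}
If $*$ vanishes, then $\G$ has a Ricci-flat metric.
\end{pr}
\begin{proof}
Take $b=b_0$ with $A=I$, $Q=I$ and $M$ symmetric and close to $I$. The bracket of $\n$ has degree $\geq2$, so $\Phi_\varepsilon(b)$ lies in $S_{\geq4}$, which is the space of symmetric forms on $P$. Since $D^*p=DMp$ for $p\in P$, the equation $\Phi_\varepsilon(b)=0$ reads
\[
M^2-I+\frac2\varepsilon\,\ric_b|_{P\times P}=0.
\]
By the implicit function theorem, it has a symmetric solution near $I$ for large $\varepsilon$.

For $u\in\n$, the endomorphism $\ad_u$ of $\n$ has degree $\geq0$, because $u$ has degree $\geq-2$. Hence $D^*\ad_u$ and $D^*D$ have degree $\geq2$ and are traceless. By Proposition \ref{split}, the extension of $b$ to $\G$ is Ricci-flat.
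\end{proof}

\begin{pr}\label{nonzero}
If $*$ does not vanish and $\dim U$ is odd, then \eqref{E} has a solution with $\lambda=1$ for every $\varepsilon\in\R$.
\end{pr}
\begin{proof}
The form $\Psi(b)=\Phi_\varepsilon(b)-\sigma_D(b)$ has components only in degrees $2$, $3$ and $4$. We make them vanish in this order. Let $\rho(b)$ be the first line of \eqref{ric}, computed on $(\n,b)$ with $*$ in place of the bracket.

{\bf Degree 2.} The equation is $\rho(b_0)=\sigma_D(b_0)$. Write $c_i*c_j=D\beta_{ij}$ and $c_i*u=D\tau_iu$, with $\beta_{ij}\in U$ and $\tau_i:U\to P$. Put
\[
B=\sum_{i,j}\beta_{ij}\beta_{ij}^T,\qquad K=\sum_i\tau_i^T\tau_i.
\]
These matrices are positive semidefinite, and by Lemma \ref{star} they are not both zero. Take $b_0$ as in \eqref{b0}, with $Q=-\delta I$ and $\delta>0$. Put $Y=A^{-1}$ and $T=\sum_i\tau_iY\tau_i^T$. The vector dual to $Du_j$ is $\sum_lY_{jl}u_l$. Using Lemma \ref{star}, we find
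\[
\rho(b_0)(u,u')=u^T\Bigl(\frac14ABA^T+\frac\delta2K\Bigr)u',\qquad\rho(b_0)(p,Dp')=\frac12\,p^TMTQp'.
\]
The corresponding matrices for $\sigma_D(b_0)$ are $\frac12(A+A^T)$ and $\frac12(Q+M)$. Both forms vanish on $P\times C$. So the equation is equivalent to
\begin{equation}\label{riccati}
A+A^T=\frac12ABA^T+\delta K,\qquad M^{-1}=T+\delta^{-1}I.
\end{equation}

We use the following observation. If $S\neq0$ is a positive semidefinite matrix of odd size, then $S+\Omega$ is invertible for some skew-symmetric $\Omega$. Indeed, choose $\Omega$ whose kernel is a line not contained in $\ker S$. If $(S+\Omega)v=0$, then $v^TSv=0$, so $Sv=\Omega v=0$ and $v=0$.

Suppose first that $B=0$. Take $\delta=1$ and an invertible $A=\frac12K+\Omega$. The first equation of \eqref{riccati} holds, and $A-\delta K=-A^T$ is invertible.

Suppose now that $B\neq0$, and choose $\Omega$ with $\frac14B+\Omega$ invertible. For $Y=S+\Omega$ with $S$ symmetric, the first equation of \eqref{riccati} becomes
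\[
2S=\frac12B+\delta\,(S+\Omega)K(S+\Omega)^T.
\]
By the implicit function theorem it has a solution $S$ tending to $\frac14B$ as $\delta\to0$. For small $\delta>0$, both $Y$ and $A-\delta K$ are invertible.

In both cases $A+A^T$ is positive semidefinite. Hence so are $Y+Y^T$ and $T+T^T$. Therefore $T+\delta^{-1}I$ is invertible, and the second equation of \eqref{riccati} defines $M$. This fixes $b_0$.

{\bf Degrees 3 and 4.} Let $m\in\{1,2\}$, and let $b$ be adapted with leading term $b_0$. Replacing $b$ by $b+a$, with $a\in S_m$, does not change the components of $\Psi(b)$ of degree less than $m+2$. By counting degrees, the component of degree $m+2$ changes by
\[
\Lambda(a)=d\rho_{b_0}(a)-\sigma_D(a).
\]
It is therefore enough to show that $\Lambda:S_m\to S_{m+2}$ is surjective for $m=1,2$.

Define $H\in\End(\n)$, of degree $2$, by
\[
b_0(Hv,w)=\frac14\sum_{i,j}b_0(e_i*e_j,v)\,b_0(e^i*e^j,w),
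\]
and put $L=H-\frac12D$. Take for $a$ an arbitrary bilinear form on $P\times\n_{2-m}$, extended by symmetry and by zero elsewhere. Since $P*\n=0$, only the first sum of \eqref{ric} contributes to $\rho(b)(p,\cdot)$. The derivative of $b^{-1}$ in the direction $a$ is a sum of tensors each having a factor in $\n_2$. As $\n_2*\n=0$, it does not contribute to that sum. Hence
\begin{equation}\label{lin}
\Lambda(a)(p,w)=a(p,Lw)+a(Lp,w),\qquad p\in P,\ w\in\n.
\end{equation}

The space $S_3$ consists of the forms on $P\times U$, and for $m=1$ formula \eqref{lin} gives $\Lambda(a)(p,u)=a(p,Lu)$. By \eqref{riccati}, the matrix of $b_0(Lu,u')$ is
\[
\frac14ABA^T-\frac12A^T=\frac12(A-\delta K).
\]
It is invertible, so $L:U\to\n_1$ is bijective and $\Lambda(S_1)=S_3$.

The space $S_4$ consists of the symmetric forms on $P$. The equation of degree $2$ on $P\times\n_0$ says that $Hp=\frac12(D+D^*)p$, so $Lp=\frac12D^*p$. This map is injective on $P$, because $D\n_0=\n_2$ is paired nondegenerately with $P$. By \eqref{lin}, $\Lambda(S_2)=S_4$.
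\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
If $\dim U$ is even, then $\G$ is of orthogonal type and Theorem \ref{main} applies. If $*$ vanishes, use Proposition \ref{zero}. In the remaining case, use Proposition \ref{nonzero} and Lemma \ref{mixed}.
\end{proof}

\begin{rem}
In Proposition \ref{nonzero}, the Ricci tensor compensates for the unpaired block of size $2$. From step $4$ on, $*$ can be nonzero and yet not involve the blocks of some even size of odd multiplicity. Neither proposition extends directly to that case.
\end{rem}

\section{Ricci-flat metrics on products}

The soliton term in \eqref{E} can also be produced by the last term of \eqref{ric}, or by a conformal change. A related passage from algebraic steady solitons to Ricci-flat solvable extensions, under an additional assumption on derivations, appears in \cite{CRsol}. We write $\mathfrak{aff}(\R)$ for the nonabelian Lie algebra of dimension $2$, and $\mathfrak h_{2k+1}$ for the Heisenberg algebra.

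\begin{theo}\label{flat}
Let $\G$ be a nilpotent Lie algebra which is of orthogonal type or has step at most $3$. Then:
\begin{enumerate}
\item $\G\oplus\mathfrak{aff}(\R)\oplus\R$ admits a Ricci-flat metric;
\item the simply connected group of $\G\oplus\mathfrak h_3$ admits a left-invariant metric $g$ and a real-valued homomorphism $f$ such that $e^{2f}g$ is Ricci-flat.
\end{enumerate}
\end{theo}
\begin{proof}
Both $\mathfrak{aff}(\R)$ and $\mathfrak h_3$ have flat Lorentzian metrics \cite{Nomizu}. If $\G$ has a Ricci-flat metric, product metrics therefore give both claims. Otherwise, Sections 4 and 5 provide a solution of \eqref{E} with $\varepsilon=0$, that is, $\ric_b=\lambda\sigma_D(b)$ with $\lambda\neq0$.

Let $W$ be a plane with a metric, and let $N\in\End(W)$. Consider the Lie algebra $\G\oplus(\R y\ltimes W)$, where $y$ acts by $N$. Give it the metric for which $\n$, $W$ and $\mathrm{span}\{x,y\}$ are mutually orthogonal, which extends the given metrics on $\n$ and $W$, and which satisfies
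\[
\langle x,x\rangle=\langle y,y\rangle=0,\qquad\langle x,y\rangle=1.
\]
Put $\theta=\langle x,\cdot\rangle$, and extend $\sigma=\sigma_D(b)$ by zero, so that $\sigma=\sigma_{\ad_x}(\prs)$.

We evaluate \eqref{ric}. The vectors $x$ and $y$ are dual to each other, $[y,\n]=0$ and $[x,W]=0$. So the first line of \eqref{ric} equals $\ric_b$ on $\n\times\n$, and its only other possibly nonzero entries are
\[
-\tfrac12\tr(D^*\ad_u)\ \text{ at }(x,u),\qquad-\tfrac12\tr(D^*D)\ \text{ at }(x,x),\qquad-\tfrac12\tr(N^*N)\ \text{ at }(y,y).
\]
The first two vanish by Lemma \ref{mixed}. The Killing form is $\tr(N^2)\,\theta\otimes\theta$, and $Z=(\tr N)\,x$. Hence
\begin{equation}\label{product}
\ric=(\lambda-\tr N)\,\sigma-\frac12\tr(N^2+N^*N)\,\theta\otimes\theta.
\end{equation}

For the first claim, take $N=\mathrm{diag}(\lambda,0)$ and the metric $\left(\begin{smallmatrix}1&\sqrt2\\\sqrt2&1\end{smallmatrix}\right)$ on $W$. Then $\R y\ltimes W\cong\mathfrak{aff}(\R)\oplus\R$ and $\tr(N^*N)=-\lambda^2$. So $\ric=0$.

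For the second claim, let $d=\dim\G+3$. Let $W$ be Euclidean with orthonormal basis $(w_1,w_2)$, and put $Nw_1=tw_2$ and $Nw_2=0$, where $t^2=2\lambda^2/(d-2)$. Then $\R y\ltimes W\cong\mathfrak h_3$, and \eqref{product} becomes
\[
\ric=\lambda\sigma-\frac{\lambda^2}{d-2}\,\theta\otimes\theta.
\]
The form $\theta$ is closed, so there is a homomorphism $f$ with $df=-\frac\lambda{d-2}\theta$. We have $\mathrm{Hess}\,f=\frac\lambda{d-2}\sigma$ and $\Delta f=\langle df,df\rangle=0$. The Ricci tensor of $e^{2f}g$ is therefore
\[
\ric-(d-2)(\mathrm{Hess}\,f-df\otimes df)=0.\qedhere
\]
\end{proof}

\begin{co}\label{flatall}
For every nilpotent Lie algebra $\G$ of step $c$, there is a solvable Lie algebra $\s$ with $\dim\s\leq c(c+2)/4+4$ such that $\G\oplus\s$ admits a Ricci-flat metric.
\end{co}
\begin{proof}
Take $\s=\mathfrak a\oplus\mathfrak{aff}(\R)\oplus\R$, with $\mathfrak a$ as in Theorem \ref{stable}, and apply Theorem \ref{flat} to $\G\oplus\mathfrak a$.
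\end{proof}

\section*{Examples}

\begin{exem}
Let $k\geq2$, and write $\mathfrak h_{2k+1}$ as
\[
[x,u]=z,\qquad[c_{2i-1},c_{2i}]=z\quad(1\leq i\leq k-1).
\]
Here $U=\R u$, $P=0$ and $B=2(k-1)$, so \eqref{riccati} gives $A=2/(k-1)$. The resulting metric is Lorentzian: $x$ and the $c_i$ are orthonormal, they are orthogonal to the null vectors $u$ and $z$, and $\langle u,z\rangle=2/(k-1)$. The only nonzero entry of the Ricci tensor is
\[
\ric(u,u)=\frac2{k-1}=\langle[x,u],u\rangle,
\]
so this is a gradient soliton metric. By \cite{GB}, these algebras have no Ricci-flat Lorentzian metric.
\end{exem}

\begin{exem}
The Lie algebra of Dixmier and Lister \cite{DL} has dimension $8$ and step $3$, and all its derivations are nilpotent. It has no positive definite Ricci soliton, but by Theorem \ref{three} it has an indefinite gradient soliton metric. Its structure constants are rational, so this metric induces a steady Ricci soliton on a compact nilmanifold. In the same way, every compact nilmanifold of step at most $3$, and every compact quotient of a simply connected complex nilpotent Lie group by a lattice, carries a locally homogeneous steady Ricci soliton.
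\end{exem}

\end{document}
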